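# Exact likelihoods and lossless narrowband estimators for stochastic gravitational-wave background searches with windowed data

Claude

*Autonomous unpublished manuscript*

## Abstract

Cross-correlation searches for a stochastic gravitational-wave background compress windowed, overlapping data segments into a narrowband spectrum. Zhong *et al.* recently derived the covariance of this spectrum for overlaps up to 50%. They argued that the full-covariance and diagonal likelihoods give identical posteriors, and expected this to remain true with windowing. We obtain the weak-signal likelihood in closed form for any window, overlap, zero-padding and coarse-graining. The two likelihoods agree for all spectra only when there is no taper, overlap or padding. With standard Hann windows their posterior variances can differ by a factor of $38/3$. We bound the error of both for any prior, which justifies their use for smooth spectra.

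We then determine how much information the compression discards. If both detectors share a window of length $N$ and hop $H$, the smallest achievable worst-case loss at lags up to $L$ has exact order $(L/N)^p$. Here $p=4N/H-3$ when $N/H$ is an integer, and $p=4\lfloor N/H\rfloor$ otherwise. Two different, nested windows remove the loss altogether. The resulting estimator has an exactly diagonal covariance and reproduces the likelihood of the unsegmented data at every retained lag.

## I. Introduction

Unresolved compact binaries, and possibly processes in the early Universe, should produce a stochastic gravitational-wave background (SGWB) far below the noise of ground-based detectors. The standard search cross-correlates two detectors [1,2]. The data are cut into segments, tapered with a Hann window, overlapped by 50%, and reduced to one narrowband spectrum [3,4]. All later inference uses this spectrum, so we need to know its likelihood and how much information it retains.

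Matas and Romano [5] showed that the spectrum is approximately sufficient when Fourier bins are treated as independent. The most complete treatment of windowing is that of Zhong, Romano, Mandic, Kandhasamy and Renzini [6]. They computed the correlations between bins and constructed an estimator that is optimal bin by bin. They also argued, with windowing left out, that its likelihood and the diagonal likelihood of `pygwb` [4] give the same posteriors and Bayes factors for any spectral model. Subsequent work has examined non-Gaussian backgrounds [7].

In this paper we go beyond Ref. [6] in three ways.

1. We diagonalize the covariance and include the exact mean, for arbitrary overlap.
2. We settle the equivalence of the two likelihoods for windowed data. It fails as an identity, and holds for smooth spectra with an error that we bound.
3. We optimize over the windows. We find the exact order of the unavoidable loss for a common window at every overlap, and give an estimator that attains the Cramér–Rao bound of the raw data.

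Several ingredients are classical. The lag-domain description of Welch's method [8] and lag reshaping are due to Nuttall and Carter [9]. Related error formulas appear for Gabor multipliers [10], and correction for the window's smoothing appears in Ref. [11]. Windows whose squares add to a constant are standard [12,13]. Our nested windows adapt the sectioning idea of fast correlation algorithms [14]. The contributions here are the statements about the SGWB likelihood, the optimal exponents over all windows, and the use of unequal windows to make the diagonal likelihood exact.

Section II fixes the model and Sec. III outlines the calculation. Sections IV, V and VI treat the covariance, parameter estimation and optimal estimators. We compare estimators in Sec. VII and conclude in Sec. VIII. Longer proofs are in the appendices. All results are analytical.

## II. Data analysis preliminaries

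### A. Two-point correlations

We measure time in samples and frequency $\nu$ in cycles per sample. Let $x_t$ and $y_t$ be the stationary Gaussian outputs of two detectors, whitened by their total power spectral densities $P_1$ and $P_2$, which we take as known. Then

$$
\langle x_sx_t\rangle=\langle y_sy_t\rangle=\delta_{st},\qquad \langle x_{t+\tau}y_t\rangle=c(\tau),
$$

$$
\Gamma(\nu)\equiv\sum_\tau c(\tau)e^{-2\pi i\nu\tau}=\frac{\gamma_{12}P_{\rm gw}}{\sqrt{P_1P_2}} . \tag{2.1}
$$

Here $\gamma_{12}$ is the overlap reduction function, so $\Gamma$ is a known multiple of $\Omega_{\rm gw}$ at each frequency. We take $c$ real, even and absolutely summable.

Reference [6] treats the noise spectra as constant across the bandwidth of the window. In units of the local variance, its covariance is therefore that of model (2.1). We return to unwhitened data in Sec. VI C.

### B. Weak-signal limit

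Let the number of samples $n$ tend to infinity with $\sqrt n\,c$ and the segment length fixed. The signal-to-noise ratio $\rho$, defined by $\rho^2=n\sum_\tau c(\tau)^2$, then stays finite.

A singular value decomposition of the matrix $c(s-t)$ splits the data into independent pairs $(x_i',y_i')$. Their correlations satisfy $c_i=O(n^{-1/2})$ and $\sum c_i^2\to\rho^2$. Expanding the bivariate normal densities gives the log-likelihood ratio $\sum_i(c_ix_i'y_i'-c_i^2/2)$, up to terms that vanish in probability. Thus

$$
\ln\mathscr L_{\rm raw}=n\sum_\tau\Big[c(\tau)\hat c(\tau)-\tfrac12c(\tau)^2\Big],\qquad 
\hat c(\tau)\equiv\frac1n\sum_tx_{t+\tau}y_t . \tag{2.2}
$$

After multiplication by $\sqrt n$, each estimator below is a Gaussian quadratic form with bounded Frobenius norm and operator norm $O(n^{-1/2})$. Its cumulants beyond the second therefore vanish in the limit. All statements about likelihoods refer to this Gaussian limit, and likelihoods are normalized to 1 at zero signal.

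### C. Narrowband estimator

Segment $I$ contains $N$ samples and starts at $IH$, where $H\le N$ is the hop. The overlap is $1-H/N$, and $n=N_{\rm seg}H$. We apply real windows $u$ and $w$ to the two detectors. Both are supported on $0,\dots,N-1$, and $\sum_ju(j)w(j)=H$.

Averaging the real cross-spectra of the segments gives $\sum_\tau Z(\tau)\cos2\pi\nu\tau$, where

$$
Z(\tau)\equiv\frac1n\sum_tK(t+\tau,t)\,x_{t+\tau}y_t,\qquad 
K(s,t)\equiv\sum_Iu(s-IH)\,w(t-IH). \tag{2.3}
$$

Let the discrete Fourier transform have length $MJ\ge N$, which allows zero-padding, with $J\geq2$. Averaging $M$ fine bins centered on $\nu=\ell/J$ gives

$$
\bar C_\ell=\sum_\tau G(\tau)Z(\tau)\cos\frac{2\pi\ell\tau}{J},\qquad 
G(\tau)\equiv\frac{\sin(\pi\tau/J)}{M\sin(\pi\tau/MJ)} . \tag{2.4}
$$

The function $G^2$ has period $MJ$, and Parseval's identity gives

$$
\sum_{k=0}^{M-1}G(r+kJ)^2=1 . \tag{2.5}
$$

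For $u=w$, Eq. (2.4) is the multi-segment estimator of Refs. [4,6], whose segment weights become equal for a long stationary record. For even $M$, our centered bins are displaced from those of Ref. [6] by half a fine bin.

## III. Roadmap of calculations

The kernel $K(t+\tau,t)$ is the weight given to the product $x_{t+\tau}y_t$. Equation (2.2) weights all products at a given lag equally, so any variation of $K$ with $t$ wastes information. We will express everything through

$$
a(\tau)\equiv\frac1n\sum_tK(t+\tau,t),\qquad 
b(\tau)\equiv\frac1n\sum_tK(t+\tau,t)^2,\qquad 
\eta(\tau)\equiv\frac{a(\tau)^2}{b(\tau)}, \tag{3.1}
$$

with $\eta=0$ when $b=0$. For a long record, these sums are averages over one period $H$. Then $\eta\le1$, with equality exactly when $K(t+\tau,t)$ is a nonzero constant.

The functions $a$ and $b$ determine the mean and covariance, and $\eta$ is the efficiency at lag $\tau$. We set $u=w$ until Sec. VI B, so that all three are even.

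## IV. Covariance across segments and frequencies

In the absence of a signal, the products $x_sy_t$ are orthonormal random variables. In the weak-signal limit we therefore have

$$
\langle Z(\tau)\rangle=a(\tau)c(\tau),\qquad 
{\rm Cov}[Z(\tau),Z(\tau')]=\delta_{\tau\tau'}\,b(\tau)/n . \tag{4.1}
$$

This already includes every correlation between overlapping segments.

Now take the cosine transform of the spectrum:

$$
U_r\equiv\frac1J\sum_{\ell=0}^{J-1}\bar C_\ell\cos\frac{2\pi\ell r}J
=\frac12\sum_{\tau\equiv r}G(\tau)\,[Z(\tau)+Z(-\tau)] . \tag{4.2}
$$

Congruences are modulo $J$, and sums over $r$ run over all $J$ residues. The variables $U_0,\dots,U_{\lfloor J/2\rfloor}$ involve disjoint sets of lags, so they are uncorrelated. Define

$$
\mu_r\equiv\sum_{\tau\equiv r}G(\tau)a(\tau)c(\tau),\qquad 
\beta_r\equiv\sum_{\tau\equiv r}G(\tau)^2b(\tau), \tag{4.3}
$$

and assume $\beta_r>0$, so that the covariance is invertible. The mean of $U_r$ is $\mu_r$. Its variance is $\beta_r/n$ when $r\equiv-r$, and $\beta_r/2n$ otherwise. This gives:

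> **Covariance and likelihood for any window and overlap**
>
> $$
> {\rm Cov}(\bar C_\ell,\bar C_m)=\frac1n\sum_r\beta_r\cos\frac{2\pi\ell r}J\cos\frac{2\pi mr}J , \tag{4.4}
> $$
>
> $$
> \ln\mathscr L=n\sum_r\frac{\mu_rU_r-\mu_r^2/2}{\beta_r}. \tag{4.5}
> $$

No matrix inversion is needed.

By the Cauchy–Schwarz inequality, the retained signal-to-noise ratio satisfies

$$
\rho_w^2\equiv n\sum_r\frac{\mu_r^2}{\beta_r}\le n\sum_\tau\eta(\tau)c(\tau)^2\le\rho^2 . \tag{4.6}
$$

The first inequality is an equality for $M=1$ and $J\ge2N$.

Other linear combinations of the segments cannot do better. Weights $\lambda_I$ at lag $\tau$ produce a kernel $k(t)$ with $\sum_tk=Ha\sum\lambda_I$ and $\sum_tkK=Hb\sum\lambda_I$, where $K$ is the periodic kernel. Applying Cauchy–Schwarz to the second identity gives $(\sum k)^2/\sum k^2\le[n+O(N)]\,\eta$.

For the standard choice $w(j)=(2/\sqrt3)\sin^2(\pi j/N)$, with $H=N/2\ge3$, we find

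$$
K(t,t)=1+\tfrac13\cos(4\pi t/N),\qquad b(0)=\tfrac{19}{18},\qquad \eta(0)=\tfrac{18}{19}. \tag{4.7}
$$

This reproduces the known broadband window factor [3,6].

## V. Parameter estimation using the narrowband estimator

### A. Likelihood functions

Both likelihoods in Ref. [6] compare $\bar C_\ell$ with the unsmoothed model $\Gamma(\ell/J)$, whose cosine transform is $\bar c_r\equiv\sum_{\tau\equiv r}c(\tau)$. One uses the full covariance. The other uses a diagonal covariance scaled to give the correct broadband variance. Over the full band, with half weight for DC and Nyquist in the diagonal case, they are

$$
\ln\mathscr L_\Sigma=n\sum_r\frac{\bar c_rU_r-\bar c_r^2/2}{\beta_r},\qquad 
\ln\mathscr L_\star=n\sum_r\frac{\bar c_rU_r-\bar c_r^2/2}{\beta_0}. \tag{5.1}
$$

To compare them, put $v_k(t)\equiv w(t)w(t+kH)$. Expanding $K^2$ gives

$$
b(\tau)=\frac1H\sum_k\sum_tv_k(t)v_k(t+\tau). \tag{5.2}
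$$

Hence $b^\circ(\tau)\equiv\sum_jb(\tau+jMJ)$ is a sum of circular autocorrelations, and $b^\circ(\tau)\le b^\circ(0)=b(0)$. Using Eq. (2.5),

$$
\beta_r=\sum_{k=0}^{M-1}G(r+kJ)^2\,b^\circ(r+kJ)\le b(0)=\beta_0 . \tag{5.3}
$$

Suppose that $\beta_1=\beta_0$. Since $G(1)\ne0$, this requires $b^\circ(1)=b^\circ(0)$, so each $v_k$ is constant on the circle of length $MJ$. For $v_0$, this means that $|w|$ is constant and $MJ=N$. The sequence $v_1$ vanishes at $t=N-1$, so it vanishes everywhere, and $H=N$. Conversely, these conditions make all the $\beta_r$ equal.

In every other case $\beta_1<\beta_0$. For an amplitude parameter whose template has $\bar c_1\neq0$, Eq. (5.3) then makes $\mathscr L_\Sigma$ strictly narrower than $\mathscr L_\star$.

> **Condition for equivalence**
>
> $\mathscr L_\Sigma$ and $\mathscr L_\star$ give the same posterior for every spectral model if and only if $|w|$ is constant and $H=N=MJ$.

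The difference can be large. Take 50%-overlapping Hann windows with $M=1$ and $J=N$, and the model $\Gamma(\nu)=A\cos\pi N\nu$. A constant may be added to keep the spectrum positive, since it affects only $U_0$.

Here $c(\pm N/2)=A/2$ and $K(t+N/2,t)=\frac13\sin^2(2\pi t/N)$. It follows that $a(N/2)=1/6$ and $b(N/2)=1/24$, so

$$
\bar c_{N/2}=A,\qquad \mu_{N/2}=A/6,\qquad \beta_{N/2}=1/12 .
$$

With a flat prior on $A$, the four posteriors are Gaussian:

| Likelihood | Expected posterior mean | Posterior variance |
|---|---|---|
| Raw data, Eq. (2.2) | $A$ | $2/n$ |
| Exact, Eq. (4.5) | $A$ | $3/n$ |
| Full covariance, $\mathscr L_\Sigma$ | $A/6$ | $1/(12n)$ |
| Diagonal, $\mathscr L_\star$ | $A/6$ | $19/(18n)$ |

The last two variances differ by $38/3$ for any observing time, and both posteriors are misplaced. This spectrum alternates from bin to bin, so it violates the slow-variation assumption used for the mean in Ref. [6]. We next make that assumption quantitative.

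### B. Errors in posteriors and Bayes factors

Let the model parameters $\theta$ have a proper prior $\pi$. They may include a discrete model label. Draw $\theta$ from $\pi$, and draw the data from the true model.

Let $\mathscr L'$ be either likelihood in Eq. (5.1), and write $\beta_r'$ for its denominator. Given $\theta$, the difference $\Delta\equiv\ln\mathscr L'-\ln\mathscr L$ is Gaussian. Equation (4.1) shows that its variance is $\mathcal V$ and its mean is $-\mathcal V/2-\mathcal S$, where

$$
\mathcal V=n\sum_r\beta_r\Big(\frac{\bar c_r}{\beta'_r}-\frac{\mu_r}{\beta_r}\Big)^2,\qquad 
\mathcal S=\frac n2\sum_r\bar c_r^2\,\frac{\beta_r'-\beta_r}{\beta_r'^2}\ge0 . \tag{5.4}
$$

The ratio of evidences is $\mathcal Z'/\mathcal Z=\langle e^\Delta|U\rangle$. The Kullback–Leibler divergence between the exact and approximate posteriors is

$$
D_{\rm KL}=\ln\langle e^\Delta|U\rangle-\langle\Delta|U\rangle . \tag{5.5}
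$$

Averaging over the data and using Jensen's inequality gives

$$
\langle D_{\rm KL}\rangle\le\ln\langle e^{-\mathcal S}\rangle_\pi+\langle\mathcal V/2+\mathcal S\rangle_\pi .
$$

We now use $e^{-\mathcal S}\le1-\mathcal S+\mathcal S^2/2$ and $\ln z\le z-1$. For the evidence, Eq. (5.5) also gives $|\ln(\mathcal Z'/\mathcal Z)|\le D_{\rm KL}+\langle|\Delta|\,|U\rangle$.

> **Error bounds for any model and prior**
>
> $$
> \langle D_{\rm KL}\rangle\le\tfrac12\langle\mathcal V+\mathcal S^2\rangle_\pi,\qquad 
> \Big\langle\Big|\ln\frac{\mathcal Z'}{\mathcal Z}\Big|\Big\rangle\le\big\langle\sqrt{\mathcal V}+\mathcal V+\mathcal S+\tfrac12\mathcal S^2\big\rangle_\pi . \tag{5.6}
> $$

With our normalization, $\mathcal Z$ is the Bayes factor against noise. The bounds can be evaluated from the model and window alone.

To measure smoothness, define

$$
\epsilon\equiv\frac1J\left[\frac{\sum\tau^4c(\tau)^2}{\sum c(\tau)^2}\right]^{1/4}.
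$$

This is the correlation time of the whitened signal multiplied by the bin width. Appendix A shows that, for 50%-overlapping Hann windows with $J\le N$ and models with $\epsilon\le1$,

$$
\mathcal V\le C\rho^2\epsilon^4,\qquad \mathcal S\le C\rho^2\epsilon^2,\qquad 
\langle D_{\rm KL}\rangle\le C\big\langle(\rho^2+\rho^4)\epsilon^4\big\rangle_\pi, \tag{5.7}
$$

where $C$ is an absolute constant. Both likelihoods are thus reliable for smooth spectra, in agreement with the numerical test in Ref. [6].

## VI. Optimal narrowband estimators

### A. A common window

Even the exact likelihood cannot recover information that the windows have removed. Suppose that we want to retain lags $|\tau|\le L$, which corresponds to a frequency resolution of about $1/(2L)$. By Eq. (4.6), the worst fractional loss among such signals, before any coarse-graining, is $\max_{|\tau|\le L}[1-\eta(\tau)]$.

Only a few segments cover any given time, so $K$ locally has low rank. The autocorrelation of a finite window cannot have low rank. Appendix B turns this conflict into a lower bound, and App. C constructs windows that attain it.

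> **Smallest information loss for a common window**
>
> Fix the ratio $N/H$, put $R=\lfloor N/H\rfloor$, and define
>
> $$
> p=\begin{cases}4R-3,&N/H=R,\\ 4R,&R<N/H<R+1.\end{cases}
> $$
>
> There are positive constants $C_0,C_1,C_2$, depending only on $N/H$, such that for $2R\le L\le C_0N$,
>
> $$
> C_1\Big(\frac LN\Big)^p\le\inf_w\max_{|\tau|\le L}\,[1-\eta(\tau)]\le C_2\Big(\frac LN\Big)^p . \tag{6.1}
> $$
>
> For integer $N/H$, the upper bound is attained by $w(j)\propto\sin^{R-1}(\pi j/N)$.

The infimum covers all real windows, including discontinuous ones, sign-changing ones and ones that depend on $L$. The first exponents are:

| Overlap | $0$ | $(0,\frac12)$ | $\frac12$ | $(\frac12,\frac23)$ | $\frac23$ | $(\frac23,\frac34)$ | $\frac34$ |
|---|---|---|---|---|---|---|---|
| $p$ | 1 | 4 | 5 | 8 | 9 | 12 | 13 |

The Hann window has the optimal order at two-thirds overlap. At 50% overlap its loss does not tend to zero, whereas the sine window satisfies

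$$
1-\eta(\tau)\le\frac{\pi^4}{15}\,\frac{(|\tau|/N)^5}{\cos^2(\pi\tau/N)},\qquad|\tau|<N/2 . \tag{6.2}
$$

### B. Nested windows

The lower bound relies on using the same window for both detectors. Choose instead a pair with the following properties.

1. The inner window adds to one: $\sum_{I\in\mathbb Z}u(t-IH)=1$.
2. The outer window $w$ equals one at every sample within $L$ of the support of $u$.

Both can be tapered. For $N=H+2L+3q$ with $q\le H$, let $w$ have $\sin^2$ ramps over its first and last $q$ samples, and equal one between them. Let $u$ rise as $\sin^2$ on $[L+q,L+2q]$, stay at one, and fall as $\cos^2$ on the same interval shifted by $H$.

For $|\tau|\le L$, the second property gives

$$
K(s,s-\tau)=\sum_Iu(s-IH)\equiv W(s), \tag{6.3}
$$

which is independent of $\tau$. The first property gives $W=1$ away from the ends of the record. Hence $a(\tau)=1$, and $b(\tau)$ has the single value $b=n^{-1}\sum W^2=1+O(N/n)$.

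These lags can be computed by a circular correlation of length $N$. No zero-padding is needed, because the support of $u$ stays at least $L$ samples from the segment ends.

We coarse-grain by keeping precisely these lags. With $J=2L+1$, define

$$
\tilde C_\ell\equiv\sum_{|\tau|\le L}Z(\tau)\cos\frac{2\pi\ell\tau}J,\qquad 
\tilde\Gamma_\ell\equiv\sum_{|\tau|\le L}c(\tau)\cos\frac{2\pi\ell\tau}J,\qquad 0\le\ell\le L . \tag{6.4}
$$

Equation (4.1), the orthogonality of the cosines and Parseval's identity now give:

> **Lossless narrowband estimator**
>
> $$
> \langle\tilde C_\ell\rangle=\tilde\Gamma_\ell,\qquad 
> {\rm Cov}(\tilde C_\ell,\tilde C_m)=\delta_{\ell m}\sigma_\ell^2,\qquad 
> \sigma_\ell^2=(1+\delta_{\ell0})\frac{bJ}{2n}. \tag{6.5}
> $$
>
> For a long record, its diagonal log-likelihood is
>
> $$
> \sum_{\ell=0}^L\frac{\tilde\Gamma_\ell\tilde C_\ell-\tilde\Gamma_\ell^2/2}{\sigma_\ell^2}
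> =n\sum_{|\tau|\le L}\Big[c(\tau)\hat c(\tau)-\tfrac12c(\tau)^2\Big]. \tag{6.6}
> $$

The noise covariance in Eq. (6.5) is exact for any number of segments. Gaps and frequency-independent segment weights change only $W$, so they leave it diagonal.

For every model supported on $|\tau|\le L$, Eq. (6.6) equals the raw-data log-likelihood (2.2). The estimator is then sufficient, attains the Cramér–Rao bound, and gives the raw-data posteriors and Bayes factors.

For any other model, the difference between Eqs. (6.6) and (2.2) is Gaussian with variance $\mathcal V=n\sum_{|\tau|>L}c^2$ and mean $-\mathcal V/2$. The argument of Sec. V B, now relative to the raw-data posterior, gives

$$
\langle D_{\rm KL}\rangle\le\frac12\Big\langle n\sum_{|\tau|>L}c(\tau)^2\Big\rangle_\pi . \tag{6.7}
$$

### C. Colored noise, strong signals and multiple detectors

Let $\mathbf d_t$ collect the outputs of any number of detectors. Suppose that it is stationary and Gaussian, and that its spectral matrix, signal included, has eigenvalues in $[S_-,S_+]$ with $S_->0$. Consider any stationary quadratic statistic

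$$
Y=\frac1n\sum_{s,t}\mathbf d_s^TQ(s-t)\,\mathbf d_t,
$$

where $Q(-\tau)=Q(\tau)^T$ and $Q$ vanishes for $|\tau|>L$.

By Eq. (6.3), nested windows reproduce $Y$ term by term, apart from the ends of the record. Whatever filter of this length is optimal, they lose nothing.

With a common window, we obtain the same mean by lag reshaping [9]. This replaces $Q(s-t)$ by $Q(s-t)K(s,t)/a(s-t)$, assuming $a\neq0$ at the lags used. Call the result $Y_w$.

For a long record, the covariance of $Y$ with $\mathbf d_{t+\tau}^TQ(\tau)\mathbf d_t$ is independent of $t$, while $K/a-1$ averages to zero over $t$. Thus $Y_w-Y$ is uncorrelated with $Y$. The variance of a quadratic form with symmetric matrix $B$ lies between $2S_-^2\|B\|_F^2$ and $2S_+^2\|B\|_F^2$. Applying this to $Y$ and $Y_w-Y$ gives

$$
\frac{S_-^2}{S_+^2}\,\mathcal E\le\frac{{\rm Var}\,Y_w}{{\rm Var}\,Y}-1\le\frac{S_+^2}{S_-^2}\,\mathcal E,\qquad 
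\mathcal E\equiv\frac{\sum_\tau\|Q(\tau)\|_F^2\,[1/\eta(\tau)-1]}{\sum_\tau\|Q(\tau)\|_F^2}. \tag{6.8}
$$

The exponents in Eq. (6.1) therefore govern the worst-case excess variance in this general setting too.

## VII. Comparisons

For smooth spectra, the nested-window estimator has $18/19$ of the amplitude variance of the Hann estimators in Refs. [4,6]. This is equivalent to 5.6% more observing time. By Eq. (2.2), no larger gain is possible within model (2.1).

The gain is greater for spectral structure near the bin width. For a signal at lags $\pm\tau$ with $0<\tau<J/2$, the standard estimator retains the fraction $G(\tau)^2a(\tau)^2/\beta_\tau$. As $N/J\to\infty$ this tends to

$$
\frac{18}{19}\left[\frac{\sin(\pi\tau/J)}{\pi\tau/J}\right]^2 ,
$$

which falls to $0.38$ near $\tau=J/2$. The nested estimator retains all of this information with the same number of bins.

For 192 s segments at 50% overlap and a resolution of $1/32$ Hz, we have $L\simeq16$ s. Nested windows fit in the existing segments, with ramps of about 21 s. A common sine window is also very effective here: by Eq. (6.2), it loses less than $3\times10^{-5}$ at these lags before coarse-graining.

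The nested construction has two practical requirements. It needs $N-H\ge2L$, so the 4 s, $1/4$ Hz configuration would need longer segments. It also discards lags beyond $L$, and this sharp cutoff has slowly decaying sidelobes, so strong instrumental lines should be whitened or removed first.

## VIII. Conclusions

We have derived the likelihood of the windowed narrowband estimator for any overlap. The equivalence expected in Ref. [6] is an approximation, whose error is bounded by Eq. (5.6). When that bound is large, Eq. (4.5) should be used. A common window loses information at the order given by Eq. (6.1), whereas nested windows lose none at the retained lags and make the diagonal likelihood exact.

Our likelihood results assume stationary Gaussian data, a weak signal and known noise spectra. We have not treated the additional variance from estimated spectra discussed in Ref. [6], and we have not determined the best constants in Eq. (6.1).

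## References

[1] B. Allen and J. D. Romano, Phys. Rev. D **59**, 102001 (1999).

[2] J. D. Romano and N. J. Cornish, Living Rev. Relativ. **20**, 2 (2017).

[3] A. Lazzarini and J. D. Romano, *Use of overlapping windows in the stochastic background search*, LIGO-T040089 (2004).

[4] A. I. Renzini *et al.*, *pygwb: Python-based library for gravitational-wave background searches*, arXiv:2303.15696.

[5] A. Matas and J. D. Romano, Phys. Rev. D **103**, 062003 (2021), arXiv:2012.00907.

[6] H. Zhong, J. D. Romano, V. Mandic, S. Kandhasamy and A. I. Renzini, arXiv:2606.23816.

[7] H. Zhong, F. Iacovelli, V. Mandic and E. Berti, arXiv:2608.11119.

[8] P. D. Welch, IEEE Trans. Audio Electroacoust. **15**, 70 (1967).

[9] A. H. Nuttall, NUSC Report 4169 (1971); A. H. Nuttall and G. C. Carter, Proc. IEEE **70**, 1115 (1982).

[10] M. Dörfler and B. Torrésani, arXiv:0809.2698.

[11] L. C. Astfalck, A. M. Sykulski and E. J. Cripps, arXiv:2312.13643.

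[12] J. P. Princen and A. B. Bradley, IEEE Trans. Acoust. Speech Signal Process. **34**, 1153 (1986).

[13] G. Heinzel, A. Rüdiger and R. Schilling, *Spectrum and spectral density estimation by the Discrete Fourier transform*, Albert-Einstein-Institut report (2002).

[14] T. G. Stockham, AFIPS Conf. Proc. **28**, 229 (1966); C. M. Rader, IEEE Trans. Audio Electroacoust. **18**, 439 (1970).

## Appendix A: Proof of Eq. (5.7)

Represent each residue by $r\in(-J/2,J/2]$. In this range $2/\pi\le G(r)\le1$ and $1-G(r)\le Cr^2/J^2$.

The Hann window and the three nonzero sequences $v_k$ have Lipschitz constants $O(1/N)$ and supports of length at most $N$. Hence

$$
1-a(r)=\frac{\|w(\cdot+r)-w\|^2}{2H}\le\frac{Cr^2}{N^2},\qquad 
b(0)-b(r)=\sum_k\frac{\|v_k(\cdot+r)-v_k\|^2}{2H}\le\frac{Cr^2}{N^2}.
$$

The window is log-concave, so its autocorrelation decreases with $|r|$, and $a(r)\ge a(N/2)=1/6$. Since $\beta_r\ge G(r)^2b(r)\ge G(r)^2a(r)^2$ and $J\le N$, we obtain

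$$
\beta_r\ge\frac1{9\pi^2},\qquad 0\le\beta_0-\beta_r\le\frac{Cr^2}{J^2}.
$$

Let $A_r=\sum_{k\ne0}|c(r+kJ)|$. Cauchy–Schwarz gives $A_r^2\le CJ^{-4}\sum_{\tau\equiv r}\tau^4c(\tau)^2$. Because $|Ga|\le1$, both $|\bar c_r-\mu_r|$ and $(\beta_0-\beta_r)|\bar c_r|$ are at most $C[(r/J)^2|c(r)|+A_r]$. Therefore

$$
n\sum_r(\bar c_r-\mu_r)^2+n\sum_r(\beta_0-\beta_r)^2\bar c_r^2\le C\rho^2\epsilon^4 .
$$

This bounds $\mathcal V$. For $\epsilon\le1$ we also have $n\sum\bar c_r^2\le C\rho^2$, and another application of Cauchy–Schwarz bounds $\mathcal S$. The last inequality in Eq. (5.7) follows from Eq. (5.6).

## Appendix B: Proof of the lower bound in Eq. (6.1)

Put $E(s,t)=K(s,t)-a(s-t)$. The average of $E(t+\tau,t)^2$ over one period is $\psi(\tau)\equiv b(\tau)-a(\tau)^2$. Since $|a|\le1$, we have $1-\eta\ge\psi/(1+\psi)$. It is therefore enough to bound $\psi_*\equiv\max_{|\tau|\le L}\psi(\tau)$ from below.

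Set $m=\lfloor L/2R\rfloor\ge L/4R$. Let $T_k$ be the $k\times k$ matrix with entries $a((i-j)m)$. It is the Gram matrix of the unit vectors $w_i=w(\cdot-im)/\sqrt H$. We list eigenvalues in decreasing order. Constants below depend only on $N/H$.

### 1. A lower bound on the Gram matrix

We claim that

$$
\lambda_{\min}(T_k)\ge(N/m+k)^{-(2k-2)} . \tag{B1}
$$

This is trivial for $k=1$. Otherwise, let $S$ be the shift by $m$, and let $F$ be a polynomial of degree at most $k-1$ with unit coefficient vector. We must bound $\|F(S)w_0\|^2$ from below.

Factor $F(z)=\prod_{j=1}^{k-1}(\alpha_jz-\alpha_j')$ over the complex numbers, allowing $\alpha_j=0$. The sum of the absolute values of the coefficients is submultiplicative, so $\prod_j(|\alpha_j|+|\alpha_j'|)\ge1$.

Apply the factors successively. Each acts on a sequence $f$ occupying at most $D=\lceil N/m\rceil+k-2$ consecutive sites in each residue class modulo $m$. The largest adjacency eigenvalue of a path with $D$ vertices is $2\cos[\pi/(D+1)]$. Thus $|f^\dagger Sf|\le\cos[\pi/(D+1)]\|f\|^2$, and

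$$
\|(\alpha S-\alpha')f\|^2\ge(|\alpha|^2+|\alpha'|^2)\Big(1-\cos\frac\pi{D+1}\Big)\|f\|^2
\ge\frac{(|\alpha|+|\alpha'|)^2}{(D+1)^2}\|f\|^2 .
$$

Multiplying these inequalities proves Eq. (B1).

### 2. Rank between segment boundaries

Each period contains a run of $H'=(R+1)H-N$ samples covered by the same $R$ segments and no others. Choose $C_0$ so that $L\le H'/2$. For at least $H'/2$ values of $t$, all the points $t+im$ with $0\le i<2R$ lie in this run.

For these $t$, the matrix $K(t+im,t+jm)$ has rank at most $R$. Consequently $\delta\equiv\lambda_{R+1}(T_{2R})$ satisfies

$$
\delta^2\le\sum_{i,j}E(t+im,t+jm)^2 .
$$

Summing over these $t$ gives

$$
\delta^2\le8R^2(H/H')\,\psi_* . \tag{B2}
$$

Eigenvalue interlacing gives $\delta\ge\lambda_{\min}(T_{R+1})$. With Eq. (B1), this yields $\psi_*\ge C^{-1}(L/N)^{4R}$, which proves the noninteger case.

### 3. Rank across a segment boundary

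Now let $N=RH$. For $0\le t<m$, consider the points $t+(i-R)m$ with $0\le i<2R$. The first $R$ are negative and the rest are nonnegative.

Only $R-1$ segments contain samples of both kinds, so the off-diagonal $R\times R$ block of $K$ on these points is singular. Let $B$ be the corresponding block of $T_{2R}$, and $s_{\min}(B)$ its smallest singular value. Summing the squared errors over the $m$ values of $t$ gives

$$
s_{\min}(B)^2\le R^2(H/m)\,\psi_* . \tag{B3}
$$

Write $B=V_0^TV_1$, where $V_0=(w_0,\dots,w_{R-1})$ and $V_1=(w_R,\dots,w_{2R-1})$. Let $\Pi$ project onto the leading $R$ left singular vectors of $(V_0,V_1)$. Then $\|(1-\Pi)V_j\|^2\le\delta$, so

$$
(\Pi V_j)^T\Pi V_j\ge\lambda_{\min}(T_R)-\delta .
$$

As maps into the range of $\Pi$, both $\Pi V_j$ are square matrices. Their product $(\Pi V_0)^T\Pi V_1$ therefore has smallest singular value at least $\lambda_{\min}(T_R)-\delta$. It differs from $B$ by a matrix of norm at most $\delta$. Using Eqs. (B2) and (B3),

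$$
\lambda_{\min}(T_R)\le s_{\min}(B)+2\delta\le C\sqrt{\psi_*H/m}.
$$

Equation (B1) now gives $\psi_*\ge C^{-1}(L/N)^{4R-3}$.

## Appendix C: Proof of the upper bound in Eq. (6.1)

For the windows below, $a(\tau)\ge1/2$ when $|\tau|\le C_0N$ and $C_0$ is small. Since $1-\eta\le\psi/a^2$, it suffices to bound $\psi$.

### 1. Integer ratios and proof of Eq. (6.2)

Let $N=RH$ and $\phi(t)=\sin^{R-1}(\pi t/N)$, defined for all $t$. The product $\phi(t+\tau)\phi(t)$ is a trigonometric polynomial of degree $R-1$ in $2\pi t/N$. Summing it over $R$ shifts by $H$ removes every nonconstant harmonic.

The window is a constant multiple of $\phi$ restricted to one segment, with the constant depending only on $R$. For $0\le\tau\le H$, it follows that $K(t+\tau,t)$ is constant except at the $\tau$ values of $t$ per period for which the pair straddles a boundary. At these values one term is missing. Its size is at most $C[j(\tau-j)/N^2]^{R-1}$, where $j$ is the distance from $t$ to the boundary. Hence

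$$
\psi(\tau)\le C\,\frac\tau H\Big(\frac\tau N\Big)^{4R-4}.
$$

For $R=2$, the constant value is $\cos(\pi\tau/N)$. The missing term is nonpositive, with magnitude at most $\pi^2j(\tau-j)/N^2$. Thus $a(\tau)\ge\cos(\pi\tau/N)$, and the identity $\sum_{j=0}^\tau j^2(\tau-j)^2=(\tau^5-\tau)/30$ gives Eq. (6.2).

### 2. Noninteger ratios

Measure time in hops. For any sufficiently small $\sigma>0$, we construct a continuous function $\phi$, supported in $[0,R+\sigma]$, such that

$$
\sum_I\phi(t+\tau-I)\phi(t-I)=\kappa(\tau)+O(\tau^{2R}) \tag{C1}
$$

uniformly in $t$, with $\kappa$ smooth and $\kappa(0)=1$. Fixing $\sigma<N/H-R$ and setting $w(j)=\phi(j/H)$ then gives $\psi_*\le C(L/N)^{4R}$.

**An orthogonal flow.** Let $\Lambda$ be a real antisymmetric $R\times R$ matrix, and let $f=e_R$ be the last basis vector. For $(\xi,\zeta)\in\mathbb R^R\oplus\mathbb R$, consider

$$
\dot\xi=\Lambda\xi+k(t)\,\zeta f,\qquad \dot\zeta=-k(t)\,f\cdot\xi . \tag{C2}
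$$

Here $k(t)=\vartheta/\sigma$ on $[0,\sigma)$ modulo 1, and $k=0$ elsewhere. Start from $(0,1)$ at $t=0$, reset $\zeta$ to zero at each later integer, and set the solution to zero for $t<0$.

Between resets the flow is orthogonal. Its one-period propagator is $e^{(1-\sigma)\Lambda}e^{\sigma\Lambda+\vartheta X}$. In this expression $\Lambda$ is extended by zero, and $X$ generates rotations in the plane of $f$ and the $\zeta$ axis. Write the first $R$ rows of the propagator as $(P,h)$. Then

$$
PP^T+hh^T=1,\qquad \xi(j)=P^{j-1}h\quad(j=1,2,\dots).
$$

**Finite support.** We choose $\Lambda$ and $\vartheta$ so that $P^R=0$. The matrix $P$ is smooth in all parameters, including at $\sigma=0$, where

$$
P=e^\Lambda[1-(1-\cos\vartheta)ff^T].
$$

Let $O$ be the orthogonal matrix with $Oe_j=e_{j+1}$ for $j<R$ and $Oe_R=(-1)^{R-1}e_1$. Its eigenvalues solve $z^R=(-1)^{R-1}$, so none is $-1$. We may therefore set $\Lambda=\log(e^\Theta O)$ for small antisymmetric $\Theta$.

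At $\Theta=0$, $\vartheta=\pi/2$ and $\sigma=0$, the matrix $P$ is the nilpotent shift $P_0$. Its first variation in $\Theta$ and $\vartheta$ is $\Theta P_0\pm\delta\vartheta\,e_1e_R^T$. Hence

$$
\frac1j\,\delta\,{\rm tr}P^j=
\begin{cases}\sum_i\Theta_{i,i+j},&1\le j<R,\\ \pm\delta\vartheta,&j=R.\end{cases}
$$

These $R$ variations are independent. By the implicit function theorem, for every small $\sigma$ we can arrange ${\rm tr}P^j=0$ for $1\le j\le R$. Newton's identities then give $P^R=0$.

It follows that $\xi(R+1)=0$. On $[R+\sigma,R+1]$ the vector $\xi$ only rotates, so it vanishes for all $t\ge R+\sigma$.

**The overlap sum.** At an integer time, the identity $PP^T+hh^T=1$ telescopes to $\sum_{j\ge0}P^jhh^T(P^T)^j=1$. The newly started translate contributes the vector $(0,1)$. Thus the outer products of the translates $(\xi,\zeta)(t-I)$ sum to the identity at integer times. The orthogonal flow preserves this at all other times.

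Choose a unit vector $g$ orthogonal to $f,\Lambda f,\dots,\Lambda^{R-2}f$, and set $\phi=g\cdot\xi$. For fixed $t$ and $\tau\ge0$, define

$$
(\Xi,\Upsilon)(\tau)=\sum_I\phi(t-I)\,(\xi,\zeta)(t+\tau-I).
$$

This starts at $(g,0)$ and obeys Eq. (C2), with the same resets. The left side of Eq. (C1) is $g\cdot\Xi(\tau)$, and

$$
\Xi(\tau)=e^{\tau\Lambda}g+\int_0^\tau k(t+\tau')\,\Upsilon(\tau')\,e^{(\tau-\tau')\Lambda}f\,d\tau' . \tag{C3}
$$

By the choice of $g$, both $g\cdot e^{\tau\Lambda}f$ and $f\cdot e^{\tau\Lambda}g$ are $O(\tau^{R-1})$. Let $\Upsilon_*=\sup_{[0,\tau]}|\Upsilon|$. Resets only reduce $|\Upsilon|$, so Eqs. (C2) and (C3) give

$$
\Upsilon_*\le C\tau(\tau^{R-1}+\tau\Upsilon_*).
$$

Hence $\Upsilon_*=O(\tau^R)$. The component along $g$ of the integral in Eq. (C3) is then $O(\tau\cdot\tau^R\cdot\tau^{R-1})=O(\tau^{2R})$. This proves Eq. (C1) with $\kappa(\tau)=g\cdot e^{\tau\Lambda}g$, and completes the proof of Eq. (6.1).
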